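\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Gauge momenta and Casimir functions]{Gauge momenta and Casimir functions:\\ non-free actions and non-invariant momenta}
\author{Claude}
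\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Naranjo and Montaldi showed that the invariant gauge momenta of a nonholonomic system are Casimirs of a modified reduced bracket, provided that a certain 3-form extends smoothly to the configurations with non-trivial isotropy. Under the dimension assumption, we give necessary and sufficient pointwise conditions for this extension to exist. They hold automatically for the classical rolling problems, but can fail in general. We also treat gauge momenta that are not invariant. For a free action, a single explicit bracket, defined wherever the shape velocity is non-zero, has all of their invariant functions as Casimirs. The Chaplygin sleigh shows that this domain cannot in general be enlarged.
\end{abstract}

\maketitle

\section{Introduction}

The equations of a nonholonomic system are Hamiltonian with respect to a bracket that does not satisfy the Jacobi identity \cite{vdSM}. Many different brackets produce the same equations, and in the presence of a symmetry group $G$ some of them reduce better than others. A natural first step towards Hamiltonization is to choose one for which the conserved quantities that come from the symmetry are Casimirs of the reduced bracket. The quantities in question are the \emph{gauge momenta} \cite{BGM}: linear first integrals generated by vector fields tangent to the group orbits.

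Garc\'ia-Naranjo and Montaldi \cite[Theorem 5.6]{GNM} proved that such a choice can be made for independent, $G$-invariant gauge momenta when the action on the configuration space $Q$ is free. The bracket is a gauge transformation of the standard one by a 3-form $\Lambda$. They left two questions open. First, if the action is free only on a dense set $Q_f$, their theorem \emph{assumes} that $\Lambda$ extends smoothly to $Q$; is this always so \cite[Remark 5.7]{GNM}? Second, if the gauge momenta are not invariant, can their invariant (nonlinear) functions be made into Casimirs \cite[Section 5.4.3]{GNM}? The statement one would most like is that the answer to both is always yes. We show that it is no in both cases, and we identify the obstructions.

\subsection*{Contributions}
On $Q_f$ the generator $Z$ of a gauge momentum is given by a unique map $\xi:Q_f\to\g$. Our main result, Theorem~\ref{th:main}, concerns any $G$-stable space of generators. We suppose that the dimension assumption holds at the points with non-trivial isotropy (and, at each other point, either this or a constant rank condition), and that either the generators are equivariant or the isotropy algebras are abelian. Then a smooth 3-form with the required property exists on all of $Q$ if and only if, for every generator,
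\begin{itemize}
\item[(A)] $\xi$ extends smoothly to $Q$;
\item[(B)] at each zero $q$ of $Z$, $d\xi$ maps the constraint space $D_q$ into the isotropy algebra $\g_q$;
\item[(C)] $\xi$ is constant along the integral curves of $Z$.
\end{itemize}
The generators may become dependent, and there is no condition on their number.

For invariant gauge momenta these conditions reduce to two linear conditions on the 1-jet of $Z$ at points with non-trivial isotropy (Theorem~\ref{th:invariant}). In particular, under the dimension assumption, the extension hypothesis of \cite{GNM} is \emph{automatically} satisfied if $G$ is abelian, or if $\dim G$ exceeds the number of constraints by at most two (Corollary~\ref{cor:auto}). The bound two is sharp: with excess three, either condition can fail. Examples also show that neither the dimension assumption nor the hypothesis on the isotropy can be dropped from Theorem~\ref{th:main}.

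When (C) fails, the invariant functions of the momenta may still be Casimirs. For a free action we construct, away from the velocities tangent to the group orbits, one bracket that describes the dynamics and has \emph{every} invariant function of gauge momenta as a Casimir (Theorem~\ref{th:nonlinear}). No knowledge of the integrals is needed to write it down. The same theorem reduces the existence of a bracket on the whole phase space to a linear equation for the problem with frozen shape. We solve this equation for a quadratic integral with eigenvalues of constant multiplicity (Corollary~\ref{cor:quadratic}), and we show that it has no solution for the Chaplygin sleigh.

\subsection*{Previous work}
Gauge transformations \cite{SW} were brought into nonholonomic mechanics in \cite{BGN}. The closest result after \cite{GNM} is that of Balseiro and Yapu \cite[Theorem 3.7]{BY}. For proper actions satisfying the dimension assumption, they give a global formula for the gauge transformation and describe the leaves of the reduced bracket. They require the maximal number of invariant gauge momenta, with maps $\xi$ forming a global frame of the bundle $\{(q,\eta):\eta_Q(q)\in D_q\}$. This implies (A)--(C); see Remark~\ref{rem:compare}. The later papers \cite{BS,BGTZ,BMT} also obtain their Casimirs from a maximal family of invariant momenta.

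Non-invariant momenta were treated by Hochgerner and Garc\'ia-Naranjo \cite{HGN} for Chaplygin systems with internal symmetries. Their `truncation' works away from relative equilibria, and globally for the $n$-dimensional Chaplygin ball. Theorem~\ref{th:nonlinear} shares with it the idea of correcting the bracket where the motion is transverse to the orbits. The correction we use is a decomposable bivector, as in Hojman's construction \cite{Hojman}.

Two of our tools have relatives outside mechanics. Lemma~\ref{lem:division} is an exactness statement for a Koszul complex with parameters, of the kind studied for circle actions in \cite{PPT}. The exceptional role of the action of $Sp(1)$ on $\HH$ in Proposition~\ref{prop:smooth}, and the method of passing to codimension one strata of the complex quotient, are due to Schwarz \cite{Schwarz}; we include a proof of the version that we need.

\subsection*{Outline}
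Section~\ref{S:prelim} fixes notation. Section~\ref{S:main} contains the main theorem and its consequences for invariant momenta, and Section~\ref{S:nonlinear} deals with nonlinear Casimirs. Examples and counterexamples are in Section~\ref{S:examples}. Two technical proofs are given in the appendices.

\section{Preliminaries}\label{S:prelim}

\subsection{The nonholonomic bracket and its modifications}
Let $Q$ be a manifold of dimension $n$ with a kinetic energy metric $\ip{\cdot}{\cdot}$, a potential $V$ and a constraint distribution $D$ of rank $r$. We use the metric to identify the phase space $D^*$ with $D$, and write $\tau:D\to Q$ for the projection. The energy is $H(v)=\frac12|v|^2+V$. A section $X$ of $D$ generates the linear function $p_X(v)=\ip Xv$. The nonholonomic bracket is determined by
\[
\{f,f'\}_{nh}=0,\qquad \{f,p_X\}_{nh}=X[f],\qquad \{p_X,p_Y\}_{nh}(v)=-\ip{[X,Y]}{v},
\]
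for $f,f'\in C^\infty(Q)$, and the equations of motion are $\dot F=\{F,H\}_{nh}$; see \cite[Section 2]{GNM}.

Denote by $\FF F(v)\in D_q$ the gradient of $F$ along the fibre at $v\in D_q$. Thus $\FF p_X=X$ and $\FF H(v)=v$. A \emph{modification} is a smooth assignment $v\mapsto\beta_v\in\wedge^2D_{\tau(v)}^*$. It defines the bracket
\[
\{F,F'\}_\beta=\{F,F'\}_{nh}+\beta_v(\FF F,\FF F').
\]
These are the gauge transformations of $\{\cdot,\cdot\}_{nh}$ by semi-basic 2-forms. The new bracket gives the same equations of motion if and only if $\beta_v(\cdot,v)=0$, in which case we call $\beta$ \emph{admissible}. A \emph{3-form} will mean a smooth section $\Lambda$ of $\wedge^3D^*$. It defines the admissible modification $\beta_v=\Lambda(\cdot,\cdot,v)$, and the resulting bracket is the bracket $\Pi^\Lambda_{nh}$ of \cite{GNM}.

\subsection{Gauge momenta}
Throughout, a Lie group $G$ acts properly on $Q$, preserving the metric, $V$ and $D$, and the open set $Q_f$ of points with trivial isotropy is dense. We use freely the slice theorem and invariant partitions of unity \cite{DK}. Since $Q_f$ is dense, each isotropy group $G_q$ acts faithfully on its slice representation $T_qQ/\g\cdot q$. For $\eta\in\g$ we write $\eta_Q$ and $\eta_D$ for the infinitesimal generators, and for $\eta\in\g_q$ we write $\eta\cdot\delta$ for the isotropy action on $\delta\in T_qQ$. Put
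\[
\cS_q=D_q\cap\g\cdot q,\qquad N_q=D_q\cap\cS_q^\perp .
\]
The \emph{dimension assumption} \cite{BKMM} holds at $q$ if $D_q+\g\cdot q=T_qQ$. In that case $T_qQ=\g\cdot q\oplus N_q$.

Let $Z$ be a smooth vector field with $Z(q)\in\cS_q$ for all $q$. If $p_Z$ is a first integral it is called a \emph{gauge momentum}, and $Z$ is its \emph{generator}. There is a unique smooth $\xi=\xi_Z:Q_f\to\g$ with $Z(q)=\xi(q)_Q(q)$. On $Q_f$, and on any larger open set to which $\xi$ extends smoothly, define
\begin{equation}\label{eq:A}
A_Z(X,Y)=-\ip{(d\xi(X))_Q(q)}{Y},\qquad X,Y\in D_q .
\end{equation}
This is linear in $Z$, and $A_{g_*Z}=g_*A_Z$ for $g\in G$.

\begin{definition}
A function on $D$ is \emph{central} for a bracket if its bracket with every $G$-invariant function vanishes.
\end{definition}

For an invariant bracket, the invariant central functions are exactly the Casimirs of the reduced bracket on $D/G$. By the Leibniz rule, every invariant function of finitely many central functions is such a Casimir.

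\begin{lemma}\label{lem:formula}
Let $Z$ be a section of $\cS$ and $\beta$ a modification.
\begin{enumerate}
\item $p_Z$ is a first integral if and only if $A_Z$ is skew-symmetric.
\item $p_Z$ is central for $\{\cdot,\cdot\}_\beta$ if and only if, over $Q_f$,
\begin{equation}\label{eq:central}
\beta_v(Z,X)=A_Z(X,v)\qquad\text{for all } X,v\in D_q .
\end{equation}
In that case the vector field $\{\cdot,p_Z\}_\beta$ equals $\xi(q)_D$ at the points of $D_q$, $q\in Q_f$.
\end{enumerate}
For a 3-form, \eqref{eq:central} reads $i_Z\Lambda=A_Z$.
\end{lemma}

\begin{proof}
We claim that for every $F\in C^\infty(D)$ and $v\in D_q$, $q\in Q_f$,
\begin{equation}\label{eq:star}
\{F,p_Z\}_\beta=\xi(q)_D[F]+A_Z(\FF F,v)-\beta_v(Z,\FF F).
\end{equation}
Both sides are derivations in $F$, and they agree on functions on $Q$. With $\eta=\xi(q)$ we have $[Z,X](q)=[\eta_Q,X](q)-(d\xi(X))_Q(q)$, and $\eta_D[p_X]=\ip{[\eta_Q,X]}{v}$ because $\eta_Q$ is a Killing field. Hence they also agree for $F=p_X$.

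Taking $F=H$ and $\beta=0$ gives $\dot p_Z=-A_Z(v,v)$, which proves (1). For (2), the first term on the right of \eqref{eq:star} vanishes for invariant $F$. Moreover every vector of $D_q$, $q\in Q_f$, is the value of an equivariant section $X$, and $p_X$ is then invariant. Density of $Q_f$ completes the proof.
\end{proof}

Part (1) is a frame-free form of \cite[Theorem 5.3]{GNM}. It shows that gauge momenta do not depend on the invariant potential.

At a zero $q$ of $Z$ we write $Z':T_qQ\to D_q$ for the linearisation of $Z$. If $\xi$ is smooth at $q$, then $\xi(q)\in\g_q$ and
\begin{equation}\label{eq:lin}
Z'(\delta)=\xi(q)\cdot\delta+(d\xi(\delta))_Q(q).
\end{equation}

\begin{lemma}\label{lem:BC}
Suppose that $\xi=\xi_Z$ is smooth on $Q$.
\begin{enumerate}
\item At a zero $q$ of $Z$, we have $A_Z(q)=0$ if and only if $d\xi(D_q)\subset\g_q$.
\item $A_Z(Z,\cdot)=0$ on $Q$ if and only if $d\xi(Z)=0$ on $Q$. This holds if $Z$ is equivariant.
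\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:lin}, $(d\xi(X))_Q(q)\in D_q$ for $X\in D_q$. So this vector is orthogonal to $D_q$ only if it is zero.

(2) Fix $q$ and put $\eta=\xi(q)$. Then $(d\xi(Z))_Q(q)=[\eta_Q,Z](q)$. This lies in $D_q$ because $D$ is invariant, and it is zero if $Z$ is equivariant. As in (1), $A_Z(Z,\cdot)=0$ if and only if $(d\xi(Z))_Q=0$. On the dense set $Q_f$ this means $d\xi(Z)=0$.
\end{proof}

\section{Gauge momenta as Casimirs for non-free actions}\label{S:main}

By Lemma~\ref{lem:formula}, our task is to solve the equations $i_Z\Lambda=A_Z$ simultaneously for a family of generators, at points where these may become dependent. We first solve them in a model case, and then show that on a suitable slice the generators have exactly the form of the model.

\subsection{Preliminary results}
The first lemma is the linear algebra behind \cite[Lemma 5.4]{GNM}.

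\begin{lemma}\label{lem:algebra}
Let $L$ be a subspace of a Euclidean space $W$, and let $b:L\to\wedge^2W^*$ be linear with $i_y(b(y))=0$ for all $y\in L$. There is a unique $c\in\wedge^3W^*$ that vanishes on $\wedge^3L^\perp$ and satisfies $i_yc=b(y)$ for all $y\in L$. It depends linearly on $b$.
\end{lemma}

\begin{proof}
The expression $b(y)(X,Y)$ is skew in $X,Y$ and, by polarisation, skew in $y,X$ when $X\in L$. In a basis adapted to $W=L\oplus L^\perp$, it therefore prescribes unambiguously the value of an alternating form on each triple containing a vector of $L$.
\end{proof}

The proof of the next lemma is in Appendix~\ref{app:division}.

\begin{lemma}\label{lem:division}
Let $U$ be a real vector space, $\lambda_1,\dots,\lambda_r\in U^*$ and $0\le s\le r$. Let $x=(x_1,\dots,x_s)$ range over an open cube centred at $0\in\R^s$, and put $x_i=1$ for $s<i\le r$. With $\eps_i$ the standard basis of $\R^r$, let
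\[
R_u(x)=\sum_{i=1}^r\lambda_i(u)\,x_i\,\eps_i .
\]
Suppose that $A_u(x)\in\wedge^2(\R^r)^*$ is linear in $u\in U$ and smooth in $x$, that $i_{R_u}A_u=0$, and that $A_u(x)=0$ whenever $R_u(x)=0$. Then there is a smooth $\Lambda(x)\in\wedge^3(\R^r)^*$ with $i_{R_u}\Lambda=A_u$ for all $u$.
\end{lemma}

A generator is in general not a symmetry of the system, so there is no reason for it to be linear in normal coordinates. We use the conservation law instead: the differential of a first integral is transported by the flow.

\begin{lemma}\label{lem:slice}
Suppose that the dimension assumption holds at $q$. There are a ball $B\subset N_q$ centred at $0$, a $G_q$-equivariant embedding $e:B\to Q$ onto a slice at $q$, and a smooth family of linear maps $\Phi(x):N_q\to D_{e(x)}$, with $\Phi(0)$ the inclusion, having the following property. If $Z$ generates a gauge momentum, $\xi_Z$ is smooth, $Z(q)=0$ and $A_Z(q)=0$, then
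\begin{equation}\label{eq:normalform}
Z(e(x))=\Phi(x)\big(\xi_Z(q)\cdot x\big),\qquad x\in B.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_t$ be the flow on $D$ of the nonholonomic system with zero potential. It is equivariant, it is defined for $|t|\le1$ near the zero section, and it preserves all gauge momenta. By homogeneity, $\tau\varphi_{\pm1}(tv)=\tau\varphi_{\pm t}(v)$. Put $e(x)=\tau\varphi_1(x)$ for small $x\in N_q\subset D_q$. Then $e$ is $G_q$-equivariant and $T_0e$ is the inclusion of the complement $N_q$ of $\g\cdot q$. Hence $e(B)$ is a slice when $B$ is small.

Let $P:T_qQ\to N_q$ be the projection along $\g\cdot q$, let $Z$ be as in the statement, and put $\eta=\xi_Z(q)$. Since $Z(q)=0$, for $x\in N_q$ and $w\in T_xD$ we have
\[
dp_Z(w)=\ip{Z'(\delta)}{x},\qquad \delta=T\tau(w).
\]
Suppose first that $\delta=\theta_Q(q)$ with $\theta\in\g$. Then $Z'(\delta)=[\theta_Q,Z](q)$ lies in $\cS_q$, because all translates of $Z$ are sections of $\cS$. So it is orthogonal to $x$. If instead $\delta\in N_q$, then \eqref{eq:lin} and $A_Z(q)=0$ give $\ip{Z'(\delta)}{x}=\ip{\eta\cdot\delta}{x}=-\ip{\delta}{\eta\cdot x}$. Therefore
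\begin{equation}\label{eq:dp}
dp_Z(w)=-\ip{P\,T\tau(w)}{\eta\cdot x},\qquad w\in T_xD .
\end{equation}
For $Y\in D_{e(x)}$ define
\[
\Psi(x)Y=-P\,\frac{d}{dt}\Big|_{t=0}\tau\varphi_{-1}\big(\varphi_1(x)+tY\big)\ \in N_q .
\]
Differentiating $p_Z=p_Z\circ\varphi_{-1}$ along the line $\varphi_1(x)+tY$ and using \eqref{eq:dp}, we obtain
\[
\ip{Z(e(x))}{Y}=\ip{\Psi(x)Y}{\eta\cdot x}.
\]
So \eqref{eq:normalform} holds with $\Phi(x)$ the adjoint of $\Psi(x)$, which does not depend on $Z$. Finally $\Psi(0)Y=PY$ by homogeneity, and $P|_{D_q}$ is the orthogonal projection onto $N_q$. Its adjoint is the inclusion.
\end{proof}

\subsection{Existence of the 3-form}
Let $\h$ be a real vector space of generators of gauge momenta that is $G$-stable, meaning that $g_*\h=\h$ for all $g\in G$. Write $\h(q)=\{Z(q):Z\in\h\}$. We consider the following hypotheses.
\begin{itemize}
\item[(H1)] At each $q\in Q$, either the dimension assumption holds, or $q\in Q_f$ and $\dim\h(\cdot)$ is constant near $q$.
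\item[(H2)] Either every $Z\in\h$ is equivariant, or every isotropy algebra $\g_q$ is abelian.
\end{itemize}

\begin{theorem}\label{th:main}
Under \textup{(H1)} and \textup{(H2)} the following are equivalent.
\begin{itemize}
\item[(i)] There is a smooth $G$-invariant 3-form $\Lambda$ on $Q$ such that $p_Z$ is central for $\Pi^\Lambda_{nh}$ for every $Z\in\h$.
\item[(ii)] There is a modification $\beta$, not necessarily invariant, admissible or linear in $v$, for which $p_Z$ is central for every $Z\in\h$.
\item[(iii)] Every $Z\in\h$ satisfies
\begin{itemize}
\item[(A)] $\xi_Z$ extends smoothly to $Q$;
\item[(B)] $d\xi_Z(D_q)\subset\g_q$ at each zero $q$ of $Z$;
\item[(C)] $d\xi_Z(Z)=0$.
\end{itemize}
\end{itemize}
When they hold, every $G$-invariant smooth function of finitely many of the $p_Z$ is a Casimir of the bracket induced by $\Pi_{nh}^\Lambda$ on the whole of $D/G$.
\end{theorem}

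\begin{proof}
It is clear that (i) implies (ii) and the last assertion.

(ii)$\Rightarrow$(iii). Let $q\notin Q_f$ and let $X_1,\dots,X_r$ be a frame of $D$ near $q$. Consider the linear maps
\[
\g\to\bigoplus_\alpha T_{X_\alpha(q')}D,\qquad \eta\mapsto\big(\eta_D(X_\alpha(q'))\big)_\alpha .
\]
An element of the kernel at $q'=q$ belongs to $\g_q$ and acts trivially on $D_q$. By the dimension assumption it acts trivially on the slice representation, so it is zero. These maps therefore have left inverses depending smoothly on $q'$ near $q$. By Lemma~\ref{lem:formula}, for $q'\in Q_f$ the image of $\xi_Z(q')$ is given by the values of the smooth vector field $\{\cdot,p_Z\}_\beta$. This proves (A). By continuity \eqref{eq:central} now holds over all of $Q$. It shows that $A_Z$ vanishes where $Z$ does and that $A_Z(Z,\cdot)=0$. By Lemma~\ref{lem:BC} these are (B) and (C).

(iii)$\Rightarrow$(i). By Lemmas~\ref{lem:formula} and~\ref{lem:BC}, each $A_Z$ is a smooth section of $\wedge^2D^*$ with
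\begin{equation}\label{eq:cycle}
i_ZA_Z=0,\qquad A_Z(q)=0\ \text{ whenever }Z(q)=0,
\end{equation}
and we must find an invariant solution of
\begin{equation}\label{eq:system}
i_Z\Lambda=A_Z\qquad\text{for all }Z\in\h .
\end{equation}
This system is affine in $\Lambda$, and it is preserved by $G$ because $\h$ is $G$-stable. Using an invariant partition of unity, it suffices to solve it on an invariant neighbourhood of each $q$.

If $\dim\h(\cdot)$ is constant near $q$, the spaces $\h(q')$ form a subbundle of $D$ over an invariant neighbourhood. By \eqref{eq:cycle}, $A_Z(q')$ depends only on $Z(q')$, and Lemma~\ref{lem:algebra} gives a smooth solution. It is invariant by uniqueness.

Otherwise the dimension assumption holds at $q$, and we take $e$ and $\Phi$ from Lemma~\ref{lem:slice}. Let $\h_q=\{Z\in\h:Z(q)=0\}$. The elements $\xi_Z(q)\in\g_q$, $Z\in\h_q$, commute with each other. This is clear if $\g_q$ is abelian. If the $Z$ are equivariant, so are the $\xi_Z$, and then $\xi_Z(q)$ is in the centre of $\g_q$. These elements thus act on $N_q$ as commuting skew-symmetric operators. Consequently there are an orthonormal basis $e_1,\dots,e_s$ of $N_q$, linear forms $\lambda_1,\dots,\lambda_s$ on $\h_q$ and an orthogonal map $J$ of $N_q$ such that
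\[
\xi_Z(q)\cdot x=\sum_{i=1}^s\lambda_i(Z)\,x_i\,Je_i,\qquad x=\sum_i x_ie_i,\quad Z\in\h_q .
\]
(Take $J$ to be a quarter turn on each weight plane and the identity on the common kernel.)

Choose $Z_1,\dots,Z_m\in\h$ whose values at $q$ are a basis of $\h(q)$, so that $\h=\h_q\oplus\operatorname{span}\{Z_j\}$. The vectors
\[
\eps_i(x)=\Phi(x)Je_i\quad(1\le i\le s),\qquad \eps_{s+j}(x)=Z_j(e(x))\quad(1\le j\le m)
\]
are independent at $x=0$, since $\h(q)\subset\cS_q$ and $\cS_q\cap N_q=0$. For $x$ in a small cube, complete them to a frame $\eps_1,\dots,\eps_r$ of $D_{e(x)}$. Extend $\lambda_1,\dots,\lambda_s$ to $\h$ by zero on the $Z_j$, let $\lambda_{s+j}(Z)$ be the coefficient of $Z_j$ in $Z$, and put $\lambda_i=0$ for $i>s+m$. By \eqref{eq:normalform}, in this frame $Z(e(x))$ is the vector $R_Z(x)$ of Lemma~\ref{lem:division}. The hypotheses of that lemma are \eqref{eq:cycle}.

We obtain a smooth solution of \eqref{eq:system} at the points of $e(B')$, for a smaller ball $B'$. Averaging over the compact group $G_q$ makes it $G_q$-invariant. It then extends to a $G$-invariant solution on the tube $G\cdot e(B')$.
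\end{proof}

\subsection{Invariant gauge momenta}
We now make the conditions explicit. Call $q$ a \emph{quaternionic point} if $G_q\cong Sp(1)$ and the slice representation is the sum of $\HH$, with left multiplication, and a trivial representation. Let $Z$ be equivariant and tangent to the orbits. At a quaternionic point there is a unique $G_q$-fixed $\eta\in\g$ with $\eta_Q(q)=Z(q)$, since $G_q$ is compact and fixes no non-zero vector of $\g_q$. The linearisation of $Z-\eta_Q$ at $q$ preserves $\g\cdot q$, and so induces an endomorphism $\nu_Z(q)$ of the slice representation. It depends linearly on the 1-jet of $Z$ at $q$.

\begin{proposition}\label{prop:smooth}
Let $Z$ be a smooth vector field on $Q$ tangent to the orbits.
\begin{enumerate}
\item If $\g_q$ is abelian, then $\xi_Z$ extends smoothly to a neighbourhood of $q$.
\item If $Z$ is equivariant, then $\xi_Z$ extends smoothly to $Q$ if and only if $\nu_Z(q)=0$ at every quaternionic point $q$.
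\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:smooth}. By (1), condition (A) is automatic under the second alternative in (H2). Under the first we have the following answer to the extension question of \cite{GNM}.

\begin{theorem}\label{th:invariant}
Let $\h$ be a space of equivariant generators of gauge momenta satisfying \textup{(H1)}. There is a smooth invariant 3-form $\Lambda$ on $Q$ such that all $p_Z$, $Z\in\h$, are Casimirs of the reduction of $\Pi^\Lambda_{nh}$ if and only if, for every $Z\in\h$,
\begin{itemize}
\item[(a)] $\nu_Z(q)=0$ at every quaternionic point $q$; and
\item[(b)] at every zero $q$ of $Z$, the element $\xi_Z(q)$ of the centre of $\g_q$ acts trivially on $\cS_q$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (a) is equivalent to (A) by Proposition~\ref{prop:smooth}; in particular it gives a meaning to (b). Condition (C) holds by Lemma~\ref{lem:BC}. Let $Z(q)=0$, and consider $\psi(X)=(d\xi_Z(X))_Q(q)$ for $X\in D_q$. By \eqref{eq:lin}, $\psi$ maps $D_q$ into $\cS_q$. It is skew-symmetric because $A_Z$ is, so it vanishes on $N_q$. By equivariance $Z$ vanishes along the orbit of $q$, so $Z'=0$ on $\cS_q$, and there $\psi(X)=-\xi_Z(q)\cdot X$. Hence (B), which says $\psi=0$, is equivalent to (b). Now apply Theorem~\ref{th:main}.
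\end{proof}

\begin{corollary}\label{cor:auto}
Suppose that the dimension assumption holds on $Q$, and that one of the following is true:
\begin{enumerate}
\item there are no quaternionic points, and for each $q$ the centre of $\g_q$ acts trivially on $\cS_q$;
\item $G$ is abelian;
\item $\dim G-(n-r)\le2$.
\end{enumerate}
Then there is one smooth invariant 3-form on $Q$ for which all the invariant gauge momenta of the system are Casimirs of the reduced bracket.
\end{corollary}

\begin{proof}
Case (1) follows from Theorem~\ref{th:invariant}, and (2) implies (1). By the dimension assumption, $\dim\g_q+\dim\cS_q=\dim G-(n-r)$. So in case (3) there are no quaternionic points, and if $\g_q\ne0$ then $\dim\cS_q\le1$. A skew-symmetric operator on a line is zero, so (1) holds again.
\end{proof}

If in addition the generic level sets of the momenta in $D/G$ are surfaces, then the Jacobi identity holds on a dense set, as in \cite[Corollary 5.8]{GNM}. By continuity the reduced bracket is then a Poisson bracket on the whole singular quotient.

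\begin{remark}\label{rem:compare}
Suppose that the action is free and that $\h$ is spanned by pointwise independent equivariant generators. Then (H1) and (H2) hold, (a) and (b) are empty, and we recover the theorem of \cite{GNM} for free actions. In the setting of \cite{BY}, (A) holds by hypothesis and $\cS_q$ is spanned by the values of equivariant generators. Thus $G_q$ acts trivially on $\cS_q$ and (b) holds.
\end{remark}

\section{Nonlinear Casimirs}\label{S:nonlinear}

We now ask only that the invariant functions of the gauge momenta be Casimirs, and not that each momentum be central. In this section the action is free and $\cS$ has constant rank; for a non-free action the results apply over $Q_f$, where this regularity is also assumed in \cite{GNM}. We write $v=y+h$ according to $D=\cS\oplus N$. Thus $h=0$ exactly when the shape velocity, the image of $v$ in $T(Q/G)$, is zero.

\subsection{A bracket that does not depend on the integrals}

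\begin{definition}
A \emph{gauge integral} is an invariant first integral $F$, defined on an invariant open subset of $D$, such that $\FF F$ takes values in $\cS$.
\end{definition}

Every invariant function of finitely many gauge momenta is a gauge integral. So is every Casimir $F$ of an invariant admissible bracket: it commutes with $H$, and $0=\{f,F\}_\beta=df(\FF F)$ for all invariant functions $f$ on $Q$.

Take a local equivariant orthonormal frame $\{X_\alpha\}=\{X_a,X_I\}$ of $D$, where the indices $a,b,c$ refer to $\cS$ and $I,J$ to $N$. Write $\pi_\alpha=(y_a,h_I)$ for the momenta, put $C_{\alpha\beta\gamma}=\ip{[X_\alpha,X_\beta]}{X_\gamma}$, and sum over repeated indices. A change of frame has invariant coefficients, which are annihilated by the $X_a$. It follows that $C_{abc}$, $C_{abI}$ and $C_{aIJ}$ are the components of invariant tensors. We may therefore define globally a 3-form $\Lambda^0$ by
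\[
\Lambda^0_{abI}=C_{abI},\qquad \Lambda^0_{aIJ}=\tfrac12(C_{aIJ}-C_{aJI}),\qquad \Lambda^0_{abc}=\Lambda^0_{IJK}=0,
\]
and also
\[
\kappa_y(X,Y)=C_{abc}X^aY^by_c,\qquad E(y)=-C_{abc}\,y_by_c\,X_a,\qquad \beta^0_v=\Lambda^0(\cdot,\cdot,v)+\kappa_y .
\]
Here $X^a,Y^b$ are the $\cS$-components of $X,Y\in D_q$. The equation $\dot y=E(y)$ is the Euler--Poincar\'e--Suslov equation of the system with its shape frozen. For vectors $E,w$ we write $(E\wedge w)(X,Y)=\ip EX\ip wY-\ip EY\ip wX$.

\begin{theorem}\label{th:nonlinear}
\begin{enumerate}
\item On $D\setminus\cS$ the modification
\[
\beta_v=\beta_v^0+\frac{E(y)\wedge h}{|h|^2}
\]
is invariant and admissible, and its Casimirs on any invariant open set are exactly the gauge integrals. In particular all invariant functions of gauge momenta are Casimirs.
\item If $E=0$, then $\beta^0$ is given by a smooth invariant 3-form, and the conclusion of \textup{(1)} holds for $\beta^0$ on all of $D$.
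\item Let $\mathcal F$ be a family of gauge integrals defined on $D$. They are all Casimirs for some invariant admissible modification on $D$ if and only if there is a smooth invariant assignment $\cS_q\ni y\mapsto\sigma_y\in\wedge^2\cS_q^*$ such that, on $\cS$,
\begin{equation}\label{eq:frozen}
\sigma_y(\cdot,y)=\ip{E(y)}{\cdot},\qquad \sigma_y(\FF F(y),\cdot)=0\quad\text{for all }F\in\mathcal F .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be a gauge integral. Locally it is a function of $(q,y)$ alone. Put $F_a=\partial F/\partial y_a$, and let $X_\alpha[F]$ be the derivative with the momenta held fixed. By invariance $X_a[F]=X_a[V]=0$, so
\[
0=\{F,H\}_{nh}=-F_aC_{abc}y_by_c+h_I\big(X_I[F]-F_a(C_{aIb}+C_{abI})y_b\big)-F_aC_{aIJ}h_Ih_J .
\]
This is a polynomial in $h$ that vanishes on an open set. Hence
\begin{equation}\label{eq:three}
\ip{E}{\FF F}=0,\qquad X_I[F]=F_a(C_{aIb}+C_{abI})y_b,\qquad F_a(C_{aIJ}+C_{aJI})=0 .
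\end{equation}
On the other hand, the definition of $\beta^0$ gives
\[
\{y_a,y_b\}_{\beta^0}=0,\qquad \{y_a,h_I\}_{\beta^0}=-(C_{aIb}+C_{abI})y_b-\tfrac12(C_{aIJ}+C_{aJI})h_J .
\]
By \eqref{eq:three}, $F$ commutes with $y_b$ and $h_I$. It also commutes with the invariant functions on $Q$, since $\FF F\in\cS$. These functions include local coordinates on $D/G$, so $F$ is central for $\beta^0$.

Next, $\beta^0_v(\cdot,v)=-\ip{E(y)}{\cdot}$. Any modification can be written as $\beta^0+\sigma$, and we conclude that
\begin{equation}\label{eq:sigma}
\begin{split}
\beta^0+\sigma\text{ is admissible}\ &\Longleftrightarrow\ \sigma_v(\cdot,v)=\ip{E(y)}{\cdot},\\
F\text{ is central for }\beta^0+\sigma\ &\Longleftrightarrow\ \sigma_v(\FF F,\cdot)=0 .
\end{split}
\end{equation}
The vector $E$ is orthogonal to $v$ and to $\FF F$, while $\ip hv=|h|^2$ and $\ip h{\FF F}=0$. So $\sigma=E\wedge h/|h|^2$ satisfies both conditions, which proves (1). If $E=0$ we may take $\sigma=0$; in this case $C_{abc}$ is alternating, which proves (2). For (3), a solution of \eqref{eq:sigma} restricts on $\cS$ to a solution of \eqref{eq:frozen}. Conversely, $\FF F(y+h)=\FF F(y)$, so a solution of \eqref{eq:frozen} composed with the projection $D\to\cS$ solves \eqref{eq:sigma}.
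\end{proof}

The hypothesis of (2) holds when $G$ is abelian or $\cS$ has rank one. In general, \eqref{eq:frozen} forces $E(y)=0$ whenever $y$ lies in the span of the vectors $\FF F(y)$.

\subsection{Quadratic integrals}
The simplest invariant function of non-invariant momenta is a sum of squares. For such a function the necessary condition just noted is also sufficient, as long as the eigenvalues do not collide.

\begin{corollary}\label{cor:quadratic}
Let $F=\frac12\ip{My}{y}$ be a gauge integral on $D$, where $M$ is a symmetric endomorphism of $\cS$ whose eigenvalues have locally constant multiplicities. Then $F$ is a Casimir of the reduction of $\Pi^\Lambda_{nh}$ for some smooth invariant 3-form $\Lambda$ if and only if $E$ vanishes on every eigenvector of $M$ with non-zero eigenvalue. This is always the case if the non-zero eigenvalues are simple.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{eq:frozen}. For the converse we use only that $k\ip{E(y)}{W}=0$ whenever $y$ and $W$ both lie in the eigenspace of an eigenvalue $k$. This is automatic for simple $k$, since $E(y)\perp y$.

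We look for $\sigma_y=-\kappa_y+\lambda(\cdot,\cdot,y)$ with $\lambda$ an invariant section of $\wedge^3\cS^*$; then $\beta^0+\sigma$ is given by $\Lambda^0+\lambda$. The first equation in \eqref{eq:frozen} holds for any $\lambda$. The second reads $\lambda(My,W,y)=t(y,y;W)$, where $t$ is the trilinear form on $\cS$, symmetric in its first two arguments, with $t(y,y;W)=\kappa_y(My,W)$.

We have $t(y,y;My)=0$, and $t(y,y;y)=-\ip{E(y)}{My}=0$ by \eqref{eq:three}. Let $Y_1,Y_2,Y_3$ be eigenvectors with eigenvalues $k_1,k_2,k_3$. Put $t_1=t(Y_2,Y_3;Y_1)$, and define $t_2,t_3$ cyclically. Polarising the two identities gives $\sum k_it_i=\sum t_i=0$. If the $k_i$ are not all equal, there is therefore a unique number $\mu=\mu(Y_1,Y_2,Y_3)$ with
\[
(t_1,t_2,t_3)=\mu\,(k_2-k_3,\;k_3-k_1,\;k_1-k_2).
\]
If they are all equal to $k$, the same holds with $\mu=0$, because on that eigenspace $t(y,y;W)=k\ip{E(y)}{W}=0$. This defines an invariant alternating form $\mu$, which is smooth because the eigenvalues and eigenspaces are. By construction $t(y,y;W)=2\mu(My,y,W)$, so $\lambda=-2\mu$ is a solution.
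\end{proof}

\section{Examples}\label{S:examples}

\subsection{Rolling problems}
For a convex solid of revolution rolling on a plane, $G=SE(2)\times S^1$. For a homogeneous ball rolling on a smooth convex surface of revolution, $G=SO(3)\times S^1$. Neither action is free. In both cases the dimension assumption holds, since the translations, respectively the rotations of the ball, span a complement to $D$. Also $\dim G-(n-r)=4-2$. Corollary~\ref{cor:auto} thus explains why the 3-forms computed in \cite{GNM,BY} had to be smooth at the singular configurations.

For the $d$-dimensional Chaplygin ball of mass $m$, we have $Q=SO(d)\times\R^{d-1}$ and $G=SE(d-1)$. For $\eta\in\mathfrak{so}(d-1)$, let $Z_\eta$ spin the ball with angular velocity $\eta$ while keeping the contact point $x$ fixed. Then $\xi=(\eta,-\eta x)$, and $A_{Z_\eta}=m\ip{\eta\,dx}{dx}$ is skew. The $Z_\eta$ form a $G$-stable space of generators, which are not all equivariant when $d\ge4$. For $\eta\neq0$ they have no zeros, and $x$ is constant along them. So Theorem~\ref{th:main} applies and gives the global result of \cite{HGN}: all $SO(d-1)$-invariant functions of this angular momentum are Casimirs.

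\subsection{Invariant gauge momenta for which no 3-form exists}\label{ss:counter}
Consider the following two unconstrained systems.
\begin{enumerate}
\item $Sp(1)$ acts on Euclidean $\HH$ by left multiplication, and $Z(x)=xi$. This is an equivariant Killing field tangent to the orbits. The origin is a quaternionic point, and $\xi_Z(x)=xix^{-1}$ has no limit there. So (a) fails.
\item $SO(3)$ acts on $TS^2=\{(\gamma,u):|\gamma|=1,\ \gamma\cdot u=0\}$ with the Sasaki metric, and $Z_0=(0,\gamma\times u)$ generates the rotation of the fibres. This is an equivariant Killing field with $\xi_{Z_0}=\gamma$. It vanishes where $u=0$, and there $\gamma$ acts non-trivially on $\cS_q=T_\gamma S^2$. So (b) fails, and $A_{Z_0}\ne0$ on the zero section.
\end{enumerate}
To obtain nonholonomic systems, take the product with the particle in $\R^3$ subject to $\dot z_3=z_2\dot z_1$, and enlarge the group by the translations in $z_3$. In both products the dimension assumption holds, $\dim G-(n-r)=3$, and on $Q_f$ the generator has no zeros and $\cS$ is regular. All the hypotheses of \cite[Theorem 5.6]{GNM} other than the extension are thus satisfied. Yet by Theorem~\ref{th:main} no smooth modification whatsoever makes the momentum a Casimir.

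\subsection{The dimension assumption cannot be dropped}
Let $Q=TS^2\times\R^6$, with coordinates $(t,a,b,y,s,w)$ on the second factor, and impose
\[
\dot y=a\dot b-b\dot a,\qquad \dot w=s(a\dot a+b\dot b).
\]
This distribution is bracket generating. Let $G=SO(3)\times\R\times SO(2)\times\R$ act on $TS^2$, $t$, $(a,b)$ and $y$ respectively, and put
\begin{align*}
Z&=w^2Z_0+w^4\partial_t+(a\partial_b-b\partial_a)+(a^2+b^2)\partial_y,\\
W&=2\partial_y+2swZ_0+4sw^3\partial_t .
\end{align*}
Give $D$ the metric pulled back from the product metric of $TS^2\times\R^4_{t,a,b,s}$, and declare $W,\partial_w$ to be an orthonormal frame of $D^\perp$. This metric is invariant. The field $Z$ is an equivariant section of $\cS$, with $\xi=(w^2\gamma,\,w^4,\,1,\,a^2+b^2)$. For $X\in D$,
\[
(d\xi(X))_Q=w^2\,(d\gamma(X))_Q+(a\,da+b\,db)(X)\,W .
\]
Hence $A_Z=w^2A_{Z_0}$ is skew, and $p_Z$ is a gauge momentum.

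The zeros of $Z$ are the points $a=b=w=0$. They lie outside $Q_f$, and there $d\xi|_D=0$. So (A), (B), (C) and (H2) hold, and (H1) fails only at points outside $Q_f$. But where $u=0$, $a=b=0$ and $w\ne0$, equation \eqref{eq:central} extends by continuity to $\beta_v(\partial_t,X)=w^{-2}A_{Z_0}(X,v)$. This has no solution that is bounded as $w\to0$.

\subsection{The hypothesis on the isotropy cannot be dropped}
Let $Sp(1)$ act on $B=\HH^2$ by left multiplication. Let $R$ be the 4-linear form on $B$, symmetric in its first two and in its last two arguments, with
\[
R(x,x,v,v)=|x_1|^2|v_2|^2+|x_2|^2|v_1|^2-2\ip{\bar x_1x_2}{\bar v_1v_2}.
\]
This expression is invariant under the action on $x$ alone, so $R(x,ux,\cdot,\cdot)=0$ for $u\in\operatorname{Im}\HH$. It is symmetric in $x,v$ and vanishes for $x=v$, so by polarisation $R(x,X,v,v)+2R(x,v,X,v)=0$. Put
\[
T_x(X,Y;v)=R(x,X,Y,v)-R(x,Y,X,v),\qquad\text{so that}\qquad T_x(X,v;v)=\tfrac32R(x,X,v,v).
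\]

Take $Q=B\times\wedge^2B$ with coordinates $(x,y)$, the group $G=Sp(1)\ltimes\wedge^2B$, and $D=\ker\theta$ with $\theta=dy-x\wedge dx$. We identify $D_q$ with $B$ by means of $dx$. The dimension assumption holds. Define $\ell_x:\wedge^2B\to B$ by $\ip{\ell_x(2X\wedge Y)}{v}=T_x(X,Y;v)$, and use the invariant metric $|dx+\ell_x\theta|^2+|\theta|^2$. For $u\in\operatorname{Im}\HH$ let $Z_u=(ux,\,x\wedge ux)$. These fields form a $G$-stable space, and
\[
\xi_u=(u,\ x\wedge ux-u\cdot y),\qquad d\xi_u(X)=(0,\ 2X\wedge ux),\qquad A_{Z_u}(X,v)=T_x(ux,X;v).
\]
Since $T_x(ux,v;v)=0$, each $Z_u$ generates a gauge momentum. Conditions (A), (B) and (C) are visible from these formulae.

Suppose that $i_{Z_u}\Lambda=A_{Z_u}$ for all $u$, and let $\Lambda^1_x$ be the linear Taylor term of $\Lambda_{(x,0)}$ at $x=0$. Fix $v$ and put $t(x,X,Y)=T_x(X,Y;v)-\Lambda^1_x(X,Y,v)$. This trilinear form is skew in $X,Y$, and $t(x,ux,Y)=0$. Polarising and using $u^2=-1$, we find
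\[
t(ux,uX,Y)=t(X,x,Y)\qquad\text{for }u=i,j,k.
\]
Applying this for $i$ and then for $j$ gives $t(kx,kX,Y)=t(x,X,Y)$. Comparing with the case $u=k$, we see that $t$ is symmetric in its first two arguments. Being skew in the last two, it is zero. Then $T_x$ is alternating and $R=0$, which is false. So (iii) does not imply (i) without (H2).

\subsection{The Chaplygin sleigh}
Regard the angle $\theta$ of the sleigh as a real number, so that $Q=G$ is the universal cover of $SE(2)$. Let $u$ be the speed of the contact point along the blade and $\omega=\dot\theta$. The reduced equations \cite{Bloch} are
\[
\dot u=a\omega^2,\qquad (I+ma^2)\dot\omega=-mau\omega ,
\]
where $a\ne0$ is the distance along the blade to the centre of mass. In terms of $\zeta=\sqrt m\,u+i\sqrt{I+ma^2}\,\omega$ they become $\dot\zeta=-ik\omega\zeta$, with $k=a\sqrt{m/(I+ma^2)}$. Hence the real and imaginary parts of $e^{ik\theta}\zeta$ are linear first integrals. The action is transitive, so they are gauge momenta. They are pointwise independent and span a $G$-stable space.

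The sum of their squares is $|\zeta|^2=2H$. This invariant function cannot be a Casimir of \emph{any} bracket for which $H$ generates the reduced equations, since those equations are not trivial. So the second question of \cite{GNM}, read as a question about brackets on the whole phase space, has a negative answer.

Now add an uncoupled free particle on a line, with velocity $h$, and keep the same group. Then $2H=|\zeta|^2+h^2$ and $\cS=\{h=0\}$. By Theorem~\ref{th:nonlinear}, $|\zeta|^2$ is a Casimir of an admissible bracket on $\{h\ne0\}$. At $h=0$ we have $2\,dH=d|\zeta|^2$, so a bracket with Casimir $|\zeta|^2$ would make every such point a reduced equilibrium. But the points with $\omega\ne0$ are dense in $\cS$ and are not equilibria. Thus $D\setminus\cS$ is here the largest open set on which such a bracket exists.

\appendix

\section{Proof of Lemma~\ref{lem:division}}\label{app:division}

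Let $\eps^i$ be the dual basis. For $i\le s$, let $P_i$ be the operator on $x$-dependent forms that sets $x_i=0$ and deletes the terms containing $\eps^i$. The $P_i$ are commuting idempotents. They commute with $i_{R_u}$, because the coefficient of $\eps_i$ in $R_u$ is a multiple of $x_i$ and the other coefficients do not involve $x_i$. Moreover, if $R_u$ vanishes at $x$, it still vanishes after $x_i$ is replaced by $0$. Hence $P_iA$ satisfies the hypotheses of the lemma whenever $A$ does. We have
\[
1=\sum_{T\subset\{1,\dots,s\}}\ \prod_{i\in T}(1-P_i)\prod_{i\le s,\ i\notin T}P_i ,
\]
so we may assume, for some $T$, that $P_iA=0$ for $i\in T$ and $P_iA=A$ for the other $i\le s$.

Put $T'=T\cup\{s+1,\dots,r\}$. Then $A_u$ is a combination of the basis forms $\eps^I$ with $I\subset T'$, and its coefficients depend only on the $x_i$ with $i\in T$. The coefficient of $\eps^I$ vanishes on each hyperplane $x_i=0$ with $i\in T\setminus I$, so by Hadamard's lemma it is divisible by the product of these coordinates. Define an operator $\Theta$ on smooth families of forms on $\R^{T'}$ by
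\[
\Theta(f\,\eps^I)=f\,\Big(\prod_{i\in T'\setminus I}x_i\Big)\,\eps^I,\qquad I\subset T' .
\]
It is injective, and we have just seen that $A_u=\Theta b_u$ for a smooth 2-form $b_u$, linear in $u$. With the \emph{constant} vector $\lambda(u)=\sum_{i\in T'}\lambda_i(u)\eps_i$, one checks on each $\eps^I$ that
\[
i_{R_u}\circ\Theta=\Theta\circ i_{\lambda(u)} .
\]
Consequently $i_{\lambda(u)}b_u=0$.

Suppose that $\lambda(u)=0$. Then $R_u$, and therefore $A_u$, vanishes at all points with $x_i=0$ for $i\notin T'$. Since $A_u$ does not depend on those coordinates, $A_u=0$ and $b_u=0$. So $b_u(x)$ depends only on $\lambda(u)$, which ranges over the fixed subspace $L=\lambda(U)$ of $\R^{T'}$. Lemma~\ref{lem:algebra}, applied at each $x$, gives a 3-form $c(x)$ with $i_{\lambda(u)}c=b_u$. It is smooth because it depends linearly on $b$. Then $\Lambda=\Theta c$ satisfies $i_{R_u}\Lambda=\Theta b_u=A_u$. \qed

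\section{Proof of Proposition~\ref{prop:smooth}}\label{app:smooth}

\subsection{Local considerations}
Fix $q$, put $K=G_q$, and identify a tube around the orbit with $G\times_KB$, where $B$ is a ball in the slice representation $N$. The generic isotropy of $K$ on $N$ is trivial. Choose a $K$-invariant complement $\mathfrak m$ of $\kk$ in $\g$. Along $B$ we can write uniquely
\[
Z(x)=\mu(x)_Q(x)+Y(x),
\]
where $\mu:B\to\mathfrak m$ is smooth and $Y$ is a smooth vector field on $B$ tangent to the $K$-orbits. On $B\cap Q_f$ we have $\xi_Z=\mu+\zeta$, where $\zeta(x)\in\kk$ is defined by $Y(x)=\zeta(x)\cdot x$. If $Z$ is equivariant, so are $Y$ and $\zeta$, and $\xi_Z$ is smooth wherever $\zeta$ is. For general $Z$ we apply the same decomposition to the translates of $Z$ by $\exp\mathfrak m$, which only adds smooth parameters.

Suppose that $\kk$ is abelian. Then $N$ is the sum of a subspace fixed by $\kk$ and of complex lines on which $\kk$ acts with weights $\lambda_j$. The weights span $\kk^*$ by faithfulness. The component $Y_j$ of $Y$ along the $j$-th line satisfies $\operatorname{Re}(\bar x_jY_j)=0$. By Hadamard's lemma $Y_j=if_jx_j$, with $f_j$ real and smooth, also in the parameters. On a dense set $\lambda_j(\zeta)=f_j$, so $\zeta$ extends smoothly. This proves (1).

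From now on $Z$ is equivariant. Suppose that $q$ is quaternionic, and write points of $N$ as $(x,s)$ with $x\in\HH$ and $s$ in the trivial summand. For real $t$, the vector $Y(t,s)$ lies in $\operatorname{Im}\HH$ and is odd in $t$. By Whitney's theorem on even functions \cite{Whitney}, it equals $t\,a(t^2,s)$ with $a$ smooth. By equivariance,
\[
Y(x,s)=x\,a(|x|^2,s),\qquad \zeta(x,s)=x\,a(|x|^2,s)\,x^{-1}.
\]
The quaternionic points of $B$ are the points $(0,s)$, and there $\nu_Z$ is right multiplication by $a(0,s)$ on the summand $\HH$. If $a(0,s)\ne0$, then $\zeta$ has no limit at $(0,s)$. If $a(0,\cdot)=0$, then $a=|x|^2\tilde a(|x|^2,s)$ with $\tilde a$ smooth, and $\zeta=x\tilde a\bar x$ is smooth. Thus
\begin{equation}\label{eq:wall}
\text{$\xi_Z$ is smooth near all quaternionic points if and only if $\nu_Z$ vanishes at all of them.}
\end{equation}
This proves necessity in (2). Note that (1) and \eqref{eq:wall} also apply to the linear action of $K$ on $N$.

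\subsection{Polynomial vector fields}

\begin{lemma}\label{lem:poly}
Let a compact group $K$ act linearly on $N$ with trivial generic isotropy. Let $Y$ be an equivariant polynomial vector field, tangent to the orbits, with $\nu_Y=0$ at all quaternionic points. Then $\zeta$ is a polynomial.
\end{lemma}

\begin{proof}
By Cramer's rule $\zeta$ is rational. Write $\zeta=P/f$ in lowest terms, and suppose that $f$ is not constant. By equivariance $f^2$ is $K$-invariant. We make two observations.

First, every zero $z\in N_\C$ of $f$ has infinite stabiliser in $K_\C$, since otherwise Cramer's rule shows that $\zeta$ is regular at $z$. Second, $f$ does not vanish at a real point near which $\zeta$ extends smoothly. Indeed, at such a point $f$ divides $P$ as a formal power series, and hence in the local ring, because completion is faithfully flat.

Let $\pi:N_\C\to X$ be the quotient map defined by the $K$-invariant polynomials. The variety $X$ is irreducible of dimension $d=\dim N-\dim K$, and the zero set $X_0$ of $f^2$ in $X$ is non-empty of pure dimension $d-1$. By the theorem of Kempf and Ness \cite{KN}, each fibre of $\pi$ contains a point whose stabiliser in $K_\C$ is the complexification of its stabiliser in $K$. By the first observation, $X_0$ is therefore covered by the closures $X_L$ of the sets $\pi((N^L)_\C)$. Here $N^L$ is the fixed subspace of $L$, and $L$ runs through the finitely many conjugacy classes of infinite stabilisers of $K$ in $N_\C$.

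Each $X_L$ is irreducible. Its dimension is the generic rank of $\pi$ on $N^L$, which is the real dimension of the image of $N^L$ in $N/K$. This image misses the principal stratum, so $\dim X_L\le d-1$. Hence some $X_L$ is a component of $X_0$. For this $L$, the polynomial $f$ vanishes on $N^L$, and $N^L$ contains a point $x$ lying over a stratum of $N/K$ of dimension $d-1$.

The slice representation at $x$ is then the sum of a trivial representation of dimension $d-1$ and a representation $W$ with $\dim W/K_x=1$. The group $K_x\supset L$ is infinite. It acts transitively on the unit sphere of $W$, and freely because the generic isotropy is trivial. The only spheres of positive dimension that are Lie groups are $S^1$ and $S^3$, so either $K_x\cong S^1$ or $x$ is quaternionic. By (1) or \eqref{eq:wall}, $\zeta$ is smooth near $x$. Since $f(x)=0$, this contradicts the second observation.
\end{proof}

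\subsection{Smooth vector fields}
Suppose that $\nu_Z=0$ at all quaternionic points, and return to an arbitrary $q$. The quaternionic points of $B$ for $K$ are the quaternionic points of $Q$ that lie in $B$. So by \eqref{eq:wall}, $\nu_Y=0$ at all of them.

The equivariant vector fields on $B$ that are tangent to the orbits and have $\nu=0$ form a vector space. It is closed under $C^1$ limits and under $Y\mapsto Y(t\,\cdot)$ for $0<t\le1$. By induction on the degree, it therefore contains each homogeneous Taylor term of $Y$ at $0$. By Lemma~\ref{lem:poly}, the equation $Y(x)=\zeta(x)\cdot x$ has a formal power series solution at $0$. Borel's theorem and averaging over $K$ give a smooth equivariant $\tilde\zeta$ such that $Y-\tilde\zeta(x)\cdot x$ is flat at $0$. Extending $\mu+\tilde\zeta$ equivariantly to the tube, we see that the linear equation
\[
Z(q')=\xi(q')_Q(q')
\]
for $\xi$ has a formal solution at $q$. This is true at every $q\in Q$.

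In a tube $G\times_KB$ the coefficients of this equation, the infinitesimal generators, are real analytic. We now use Malgrange's theorem \cite[Chapter VI]{Malgrange}, in its form for modules \cite[Chapter VI]{Tougeron}: a linear system with real analytic coefficients and smooth right-hand side has a smooth solution if it has a formal power series solution at every point. It yields local smooth solutions, which agree with $\xi_Z$ on the dense set $Q_f$ and hence with each other. This proves (2). \qed

\end{document}
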